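\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{What Multivariate Hardness Buys in Low Characteristic}
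\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recently announced separation of $\VP$ from $\VNP$ gives subexponential-time identity testing in characteristic zero. In characteristic $p$, the known reductions from hardness to randomness need lower bounds for Frobenius powers, which the separation does not assert. We determine, up to the cost of a generator's seed, how much derandomization follows from ordinary multivariate hardness by a black-box reduction. The answer is a factor of $p$ in the degree.

We construct hitting sets of size $\binom{n+\floor{D/p}}{n}\cdot 2^{s^{o(1)}}$ for $n$-variate circuits of size $s$ and degree $D$, where exhaustive evaluation needs $\binom{n+D}{n}$ points. Given the announced lower bounds this is unconditional (for $p=2$, infinitely often). We then exhibit an oracle relative to which multilinear polynomials of maximal hardness exist and every hitting set has at least $\binom{n+\floor{D/p}}{n}$ points.

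We also cross this barrier. Using depth reduction, we show that a fixed Frobenius power of a near-maximally hard polynomial remains exponentially hard. Explicit multilinear polynomials of near-maximal hardness therefore give quasipolynomial hitting sets for circuits of bounded individual degree in every characteristic. Finally, we show that the size $s^{O(\log s)}$ achieved by Kabanets and Impagliazzo in characteristic zero is optimal for black-box reductions. Subexponential identity testing for all circuits in low characteristic remains open.
\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) asks whether an algebraic circuit computes the zero polynomial. A random evaluation answers the question with high probability. To remove the randomness one looks for a \emph{hitting set}, a list of points such that every small circuit computing a non-zero polynomial is non-zero at one of them. The polynomials of degree at most $D$ in $n$ variables form a space of dimension $\binom{n+D}{n}$, so that many points suffice whatever the size of the circuit. We call this the trivial bound.

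The general method for beating the trivial bound is to convert a circuit lower bound into a hitting set. Until recently, no lower bound strong enough for this purpose was known. In November 2026, superpolynomial lower bounds for general circuits were announced \cite{Ant26,Ope26}, and subexponential-time PIT in characteristic zero follows from them. The separation of $\VP$ from $\VNP$ is stated over every field. Over $\F_2$ or $\F_3$, however, it has not led to a subexponential algorithm, because the conversion itself breaks down. This paper asks how much of the conversion survives, and what kind of argument is needed to recover the rest.

\subsection{Prior Work}

Kabanets and Impagliazzo \cite{KI04} built a generator from a hard multilinear polynomial $g$ and a Nisan--Wigderson design \cite{NW94}. If a small circuit vanishes on the generator, a hybrid argument produces a small circuit with $g$ as a root, and Kaltofen's factoring theorem \cite{Kal89} extracts the root. In characteristic $p$, factoring returns only $g^q$, where $q$ is the largest power of $p$ dividing the multiplicity of the root. The argument thus needs all such \emph{Frobenius powers} $g^q$ to be hard. Ordinary hardness is enough when the multiplicity is less than $p$, for instance when the tested polynomial is multilinear. It is open whether a small circuit for $g^p$ yields a small circuit for $g$; see the survey \cite{BDS25}.

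Andrews \cite{And20} showed how to take the $p$th root of an $m$-variate circuit at the cost of a factor $p^{O(m)}$ in size. This is affordable when $m$ is constant, and it gives hardness-randomness tradeoffs in every characteristic from hard \emph{constant-variate} polynomials. In characteristic zero, the same kind of assumption gives hitting sets of polynomial size \cite{GKSS19}. The lower bounds required here are not known. Three of the problems that close \cite{And20} concern the gap between the two kinds of hardness:
\begin{itemize}
\item[(P1)] Do hard multilinear polynomials derandomize PIT in low characteristic?
\item[(P2)] Can $p$th roots be taken efficiently when there are more than $O(\log s)$ variables?
\item[(P4)] Do multivariate lower bounds imply constant-variate lower bounds?
\end{itemize}

Goel \cite{Goe26} worked out the consequences of \cite{Ant26,Ope26} for PIT over the integers. For general circuits over a fixed finite field, the best unconditional improvement on the trivial bound that we know of is due to Chukhin, Gajulapalli, Golovnev and Mihajlin \cite{CGGM26}, who save a factor of $n$ when the degree is constant. Over the integers, they also save a constant fraction of the exponent for set-multilinear circuits.

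\subsection{Black-Box Arguments in Low Characteristic}

The argument of Kabanets and Impagliazzo in characteristic zero never needs to look inside the circuit that fools the generator. It can be carried out by wiring together copies of that circuit. It therefore remains valid when circuits are given extra gates, or \emph{oracle gates}, that compute arbitrary polynomials. In analogy with relativization in boolean complexity \cite{BGS75}, we call such an argument \emph{black-box}.

In characteristic $p$ there is a natural oracle to consider, namely the one that supplies every $p$th power. It is powerful enough to defeat any small hitting set, since it contains the $p$th power of a polynomial vanishing on the set. On the other hand, a $p$th power is a constant modulo the ideal $(x_1^p,\dots,x_n^p)$, and reduction modulo this ideal preserves multilinear monomials. So the oracle is of no help in producing those monomials. This tension gives our lower bound. It also suggests the matching upper bound: a root that defeats the generator has multiplicity at least $p$, so there cannot be many such roots.

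\subsection{Our Results}

Our first result converts ordinary hardness into hitting sets with no restriction on the characteristic or on the individual degree.

\begin{theorem}[informal version of Theorem~\ref{thm:generator} and Corollary~\ref{cor:unconditional}]\label{thm:intro-upper}
Fix a field of odd characteristic $p$. The permanent lower bound of \cite{Ant26} yields an explicit hitting set of size
\[
\binom{n+\floor{D/p}}{n}\cdot 2^{s^{o(1)}}
\]
for $n$-variate circuits of size $s$ and degree $D$, where $n,D\le s$. For individual degree at most $r$, the binomial coefficient can be replaced by $(\floor{r/p}+1)^n$. For $p=2$, the separation $\VP\ne\VNP$ gives the same bounds infinitely often, with $2^{s^{\varepsilon}}$ in place of $2^{s^{o(1)}}$.
\end{theorem}

For circuits of polynomial size and degree $D=n^{\beta}$ with $0<\beta<1$, this is the trivial bound raised to the power $1/p+o(1)$. To our knowledge it is the first saving of this kind for unrestricted circuits in low characteristic. Our second result says that no black-box argument does better, even when it starts from the strongest possible multilinear lower bound.

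\begin{theorem}[informal version of Theorem~\ref{thm:barrier}]\label{thm:intro-barrier}
In characteristic $p$ there is an oracle relative to which the following hold.
\begin{enumerate}
\item Some multilinear polynomial $g$ in $m$ variables requires size $\Omega(2^m/m)$, while $g^p$ has size $2m$.
\item Every hitting set for $n$-variate circuits of size $2n$ and degree $D$ has at least $\binom{n+\floor{D/p}}{n}$ points.
\end{enumerate}
\end{theorem}

Thus (P2) has a negative answer for black-box arguments, and so does (P1) once one asks for more than Theorem~\ref{thm:intro-upper}. The oracle can simulate its own evaluation over any commutative algebra of small dimension, so the barrier also covers the root-extraction method of \cite{And20}.

Our third result shows that the barrier can be crossed.

\begin{theorem}[informal version of Theorem~\ref{thm:cross}]\label{thm:intro-cross}
Let $Q$ be any fixed power of $p$. There is $\delta>0$ such that an explicit family of $m$-variate multilinear polynomials of hardness $2^{(1-\delta)m}$ yields explicit hitting sets of size $\binom{n+\floor{D/Q}}{n}\cdot s^{O(\log s)}$. For circuits of individual degree less than $Q$, the size is $s^{O(\log s)}$.
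\end{theorem}

This answers (P1) positively for circuits of bounded individual degree, under near-maximal hardness. By Theorem~\ref{thm:intro-barrier}, it has no black-box proof when $Q>p$. The new ingredient is a way of taking $q$th roots that saves a constant fraction of the exponent (Theorem~\ref{thm:root}). It combines depth reduction with a colouring argument from the theory of read-$k$ branching programs \cite{AM88,BRS93}. The saving is similar in spirit to the one in the integer zero test of \cite{CGGM26}.

Last, we turn to (P4). A second oracle shows that no black-box argument lifts multivariate hardness to constant-variate hardness. It also shows that the quasipolynomial loss in \cite{KI04} is unavoidable.

\begin{theorem}[informal version of Theorem~\ref{thm:arity}]
Over every field there is an oracle relative to which exponentially hard multilinear polynomials exist, all constant-variate polynomials are easy, and hitting sets for circuits of size and degree $s$ have size $s^{\Omega(\log s)}$.
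\end{theorem}

We fall short of the main goal in this area. We do not obtain subexponential PIT for all circuits of polynomial degree in low characteristic, and we do not show that $\VP$ is closed under $p$th roots. The preprints \cite{Ant26,Ope26} are not yet refereed. We use only the statements in Theorem~\ref{thm:separation}, and only in Corollary~\ref{cor:unconditional} and Remark~\ref{rem:kronecker}.

Section~\ref{sec:prelim} fixes notation and collects the results we cite. Section~\ref{sec:generator} constructs the hitting sets, and Section~\ref{sec:barrier} proves the matching barrier. Section~\ref{sec:roots} crosses it. Section~\ref{sec:constant} treats constant-variate lower bounds, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\K$ is an algebraically closed field, and logarithms are to base $2$. A hitting set for circuits over $\K$ also hits circuits over every subfield of $\K$. A \emph{power of $p$} is a number $p^k$ with $k\ge0$. The variables of a \emph{set-multilinear} polynomial are partitioned into blocks, and each of its monomials contains exactly one variable from each block.

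\subsection{Circuits, Oracles, and Hitting Sets}

Circuits have addition and multiplication gates of fan-in two, and their leaves are variables or elements of $\K$. The size of a circuit is its number of gates, leaves included. We write $L(f)$ for the least size of a circuit computing $f$.

\begin{definition}
An \emph{oracle} is a set $\cO$ of polynomials over $\K$, each with a specified number $w\ge1$ of arguments. An \emph{$\cO$-circuit} may also contain gates that compute $A(u_1,\dots,u_w)$, where $A\in\cO$ and the $u_i$ are earlier gates. Such a gate adds $w$ to the size. We write $L^{\cO}(f)$ for the least size of an $\cO$-circuit computing $f$, and
\[
\cC^{\cO}(s,n,D)=\{F\in\K[x_1,\dots,x_n] : L^{\cO}(F)\le s,\ \deg F\le D\}.
\]
We omit the superscript when $\cO$ is empty.
\end{definition}

A set $\cH\subseteq\K^n$ is a \emph{hitting set} for a class of polynomials if no non-zero member of the class vanishes on all of $\cH$. Our hitting sets lie in a finite extension of $\F_p$. We call them \emph{explicit} if they can be listed in time polynomial in $s$ and in the stated bound on their size. A family of multilinear polynomials $g_m\in\F_p[z_1,\dots,z_m]$ is \emph{explicit} if the coefficients of $g_m$ can be listed in time $2^{O(m)}$.

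\begin{definition}\label{def:blackbox}
A map $g\mapsto\cH(g)$ from $m$-variate multilinear polynomials to subsets of $\K^n$ is a \emph{black-box construction from hardness $S$} with parameters $(s,n,D)$ if, for every $g$ and every oracle $\cO$,
\[
L^{\cO}(g)>S\quad\Longrightarrow\quad \cH(g)\text{ is a hitting set for }\cC^{\cO}(s,n,D).
\]
\end{definition}

The definition places no bound on the time needed to compute $\cH(g)$.

We use two standard transformations of ordinary circuits. The homogeneous components of degree at most $m$ can be extracted at the cost of a factor $O(m^2)$ in size. The set-multilinear part with respect to $d$ blocks can be extracted at the cost of a factor $O(3^d)$ \cite{NW97}.

\subsection{Cited Results}

\begin{lemma}[\cite{NW94}]\label{lem:design}
Let $2\le s<2^m$. There are sets $S_1,\dots,S_s\subseteq[\ell]$ of size $m$, with $\ell=O(m^2/\log s)$, any two of which share at most $\log s$ elements. They can be constructed in time $\poly(s,2^{\ell})$.
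\end{lemma}

\begin{theorem}[\cite{Kal89}]\label{thm:kaltofen}
Let $\K$ have characteristic $p>0$, and let $P\ne0$ have degree at most $\Delta$. Suppose that an irreducible polynomial $h$ divides $P$ with multiplicity exactly $q\mu'$, where $q$ is a power of $p$ and $p\nmid\mu'$. Then $L(h^q)\le(\Delta\cdot L(P))^{O(1)}$.
\end{theorem}

\begin{theorem}[\cite{Tav15}]\label{thm:depth}
Let $F$ be homogeneous of degree $\Delta$, and let $1\le\alpha<\Delta$. Then $F$ is a sum of at most $(\Delta\cdot L(F))^{O(\alpha)}$ products, each of which has $O(\alpha)$ factors of degree at most $\Delta/\alpha$.
\end{theorem}

The \emph{zero pattern} of a list of polynomials at a point records which of them vanish there.

\begin{theorem}[\cite{RBG01}]\label{thm:patterns}
A list of $M$ polynomials of degree at most $\Delta$ in $S$ variables has at most $\binom{M\Delta+S}{S}$ zero patterns, over any field.
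\end{theorem}

The next theorem is the one input taken from the November 2026 preprints. We use its first part in the form recorded in \cite{Goe26}.

\begin{theorem}[\cite{Ant26}]\label{thm:separation}\leavevmode
\begin{enumerate}
\item There is $c>0$ such that, over every field of characteristic other than $2$, the $k\times k$ permanent satisfies $L(\perm_k)>k^{c(\log k)^{1/3}}$ for all large $k$.
\item $\VP\ne\VNP$ over every field.
\end{enumerate}
\end{theorem}

\section{Shifting the Kabanets--Impagliazzo Generator}\label{sec:generator}

A step of the hybrid argument fails when the tested polynomial has the next output of the generator as a root. Our remedy is to add a constant to that output and try again. If $g$ is hard, every failed attempt is a root of multiplicity at least $p$, and it uses up that much of the degree. The total number of failures over all coordinates is therefore at most $D/p$.

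\subsection{Lifting a Root}

The following lemma is standard; compare \cite{DSY09}. We include the proof because we need it to hold relative to every oracle.

\begin{lemma}\label{lem:lift}
Let $P\in\K[z_1,\dots,z_m,y]$ be non-zero of degree at most $\Delta$, and let $g\in\K[z]$ have degree at most $m$. Suppose that $y-g$ divides $P$ with multiplicity exactly $\mu$, and that $\mu\ne0$ in $\K$. Then, for every oracle $\cO$,
\[
L^{\cO}(g)=O\bigl(m^2\Delta^2(L^{\cO}(P)+m)\bigr).
\]
\end{lemma}

\begin{proof}
Write $P=(y-g)^{\mu}R$, so that $R(z,g)\ne0$. Let $P_1$ be the coefficient of $t^{\mu-1}$ in
\[
P(z,y+t)=(y-g+t)^{\mu}R(z,y+t).
\]
Then $P_1\equiv\mu(y-g)R\pmod{(y-g)^2}$. Hence $P_1=(y-g)R_1$, where $R_1(z,g)=\mu R(z,g)\ne0$. By interpolation in $t$, the polynomial $P_1$ is a linear combination of $\Delta+1$ translates $P(z,y+\lambda)$. So $L^{\cO}(P_1)=O(\Delta L^{\cO}(P))$.

After translating the $z$ variables, we may assume that $\xi=R_1(0,g(0))$ is non-zero. Let $g_j$ be the homogeneous component of $g$ of degree $j$, and put $g_{\le j}=g_0+\dots+g_j$. The component of degree $j+1$ of
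\[
P_1(z,g_{\le j})=(g_{\le j}-g)\,R_1(z,g_{\le j})
\]
equals $-\xi g_{j+1}$. The left side has degree at most $m\Delta$. By interpolation, $g_{j+1}$ is therefore a linear combination of $m\Delta+1$ polynomials of the form
\[
P_1\Bigl(\lambda z,\ \sum_{i\le j}\lambda^ig_i(z)\Bigr),\qquad\lambda\in\K.
\]
Given gates for $g_0,\dots,g_j$, each of these costs $O(m+L^{\cO}(P_1))$ more. Starting from the constant $g_0$, we obtain $g$ after $m$ rounds.
\end{proof}

\subsection{The Shifted Generator}

\begin{construction}\label{con:generator}
Let $n,D,m\le s$ and $2\le s<2^m$. Let $g$ be multilinear in $m$ variables. Take the sets of Lemma~\ref{lem:design}, and put $G_i(z)=g(z|_{S_i})$ for $i\in[n]$ and $z=(z_1,\dots,z_\ell)$. Fix a set $T=\{\alpha_0,\dots,\alpha_{Dm}\}$ of distinct elements of $\K$. For $a\in\{0,\dots,D\}^n$, define
\[
G^{a}(z)=(G_1(z)+\alpha_{a_1},\ \dots,\ G_n(z)+\alpha_{a_n}).
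\]
For $Q\ge1$, let
\[
\cH_Q(g)=\{G^{a}(\zeta) : \zeta\in T^{\ell},\ a_1+\dots+a_n\le D/Q\}.
\]
Let $\cH_{Q,r}(g)$ be the subset of points for which also $a_i\le r/Q$ for every $i$.
\end{construction}

Counting the choices of $a$ and $\zeta$ gives
\begin{equation}\label{eq:size}
|\cH_Q(g)|\le\binom{n+\floor{D/Q}}{n}(Dm+1)^{\ell},\qquad
|\cH_{Q,r}(g)|\le(\floor{r/Q}+1)^n(Dm+1)^{\ell}.
\end{equation}

\begin{theorem}\label{thm:generator}
There is an absolute constant $\kappa$ with the following property. Let $\K$ have characteristic $p>0$, and use the notation of Construction~\ref{con:generator}.
\begin{enumerate}
\item Let $\cO$ be any oracle. If $L^{\cO}(g)>s^{\kappa}$, then $\cH_p(g)$ is a hitting set for $\cC^{\cO}(s,n,D)$.
\item Let $Q\ge p$ be a power of $p$. If $L(g^q)>s^{\kappa}$ for every power $q$ of $p$ with $1\le q<Q$, then $\cH_Q(g)$ is a hitting set for $\cC(s,n,D)$.
\end{enumerate}
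In both parts, the members of the class of individual degree at most $r$ are already hit by $\cH_{Q,r}(g)$, where $Q=p$ in the first part.
\end{theorem}

\begin{proof}
We prove the two parts together, taking $Q=p$ in the first and $\cO=\emptyset$ in the second. Let $F\in\cC^{\cO}(s,n,D)$ be non-zero. We choose $a_1,\dots,a_n$ in turn so that each hybrid
\[
F_i=F(G_1+\alpha_{a_1},\dots,G_i+\alpha_{a_i},x_{i+1},\dots,x_n)
\]
is non-zero. Write $\deg_x$ for the total degree in the $x$ variables alone.

Suppose that $F_{i-1}\ne0$. Its degree in $x_i$ is at most $D$, so at most $D$ of the substitutions $x_i=G_i+\alpha_j$ make it vanish. Let $a_i\le D$ be the least index for which the substitution gives a non-zero polynomial.

\medskip\noindent\textbf{Failed shifts have high multiplicity.}
Fix $j<a_i$, and write
\[
F_{i-1}=(x_i-G_i-\alpha_j)^{\mu}R,
\]
where $\mu\ge1$ and $R$ does not vanish at $x_i=G_i+\alpha_j$. We claim that $Q$ divides $\mu$.

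Assign constants to $x_{i+1},\dots,x_n$ and to the $z$ variables outside $S_i$, in such a way that $R|_{x_i=G_i+\alpha_j}$ stays non-zero. Put $y=x_i-\alpha_j$. Then $F_{i-1}$ becomes a polynomial $P(z|_{S_i},y)$ of degree at most $Dm\le s^2$, and $y-g(z|_{S_i})$ divides $P$ with multiplicity exactly $\mu$. Each $G_h$ with $h<i$ has become a multilinear polynomial in at most $\log s$ variables, which has a circuit of size $O(s)$. Hence $L^{\cO}(P)=O(s^2)$.

If $p\nmid\mu$, Lemma~\ref{lem:lift} gives $L^{\cO}(g)=O(s^8)$. For large enough $\kappa$ this contradicts the hypothesis, which proves the claim in the first part. In the second part, let $q$ be the largest power of $p$ dividing $\mu$. Theorem~\ref{thm:kaltofen} gives a circuit of size $s^{O(1)}$ for $(y-g)^q=y^q-g^q$. Setting $y=0$ gives one for $g^q$. For large enough $\kappa$, the hypothesis forces $q\ge Q$, and the claim follows.

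\medskip\noindent\textbf{Counting failures.}
The polynomials $x_i-G_i-\alpha_j$ with $j<a_i$ are irreducible and pairwise coprime. By the claim,
\[
F_{i-1}=R'\cdot\prod_{j<a_i}(x_i-G_i-\alpha_j)^{Q}
\]
for some polynomial $R'$. This has two consequences. First,
\[
Qa_i\le\deg_{x_i}F_{i-1}\le\deg_{x_i}F.
\]
Second, $\deg_xR'=\deg_xF_{i-1}-Qa_i$. The substitution $x_i=G_i+\alpha_{a_i}$ turns the product into a constant and does not increase $\deg_xR'$. Therefore
\[
\deg_xF_i\le\deg_xF_{i-1}-Qa_i.
\]
Since $F_n\ne0$, summing over $i$ gives $Q(a_1+\dots+a_n)\le D$.

Finally, $F_n=F(G^a(z))$ is a non-zero polynomial of degree at most $Dm$. It is therefore non-zero at some point of $T^{\ell}$.
\end{proof}

\begin{remark}\label{rem:charzero}
In characteristic zero, Lemma~\ref{lem:lift} applies to every $\mu\ge1$, so the proof gives $a=0$. This recovers the theorem of \cite{KI04} and shows that it is black-box. When $L^{\cO}(g)=2^{\Omega(m)}$, one may take $m,\ell=O(\log s)$, and the hitting set has size $s^{O(\log s)}$.
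\end{remark}

\subsection{Hitting Sets from the Separation of $\VP$ and $\VNP$}

\begin{corollary}\label{cor:unconditional}
Fix $\K$ of characteristic $p>0$. For all $n,D\le s$, the class $\cC(s,n,D)$ has an explicit hitting set of size
\[
\binom{n+\floor{D/p}}{n}\cdot E(s),
\]
and its members of individual degree at most $r$ have one of size $(\floor{r/p}+1)^n\cdot E(s)$. Here $E(s)$ is as follows.
\begin{enumerate}
\item If $p$ is odd, then $E(s)=\exp(\exp(O(\log^{3/4}s)))$ for all large $s$.
\item If $p=2$, then for each $\varepsilon>0$ one can take $E(s)=2^{s^{\varepsilon}}$ for infinitely many $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
For odd $p$, take $g=\perm_k$ with $\log k=\ceil{C\log^{3/4}s}$. If $C$ is a large enough constant, Theorem~\ref{thm:separation} gives $L(g)>s^{\kappa}$. For large $s$, the number $m=k^2$ of variables satisfies $\log s<m\le s$, and $\ell=O(k^4)$. Apply Theorem~\ref{thm:generator} and \eqref{eq:size}.

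For $p=2$, let $g$ be the Hamiltonian cycle polynomial on $k$ vertices. It is multilinear and $\VNP$-complete over every field \cite{Val79}. We may assume $\varepsilon<1$. By Theorem~\ref{thm:separation}, there are infinitely many $k$ with $L(g)>k^{5\kappa/\varepsilon}$. For each of them put $s=\floor{k^{5/\varepsilon}}$. Then $L(g)>s^{\kappa}$, and
\[
(Dm+1)^{\ell}=2^{O(k^4\log s)}\le2^{s^{\varepsilon}}
\]
once $k$ is large. The algorithm recovers $k$ as $\ceil{s^{\varepsilon/5}}$.

In both cases, we take $T$ inside an extension of $\F_p$ of size $\poly(s)$. Building the design and evaluating $g$ take time $\poly(s)\cdot2^{O(m+\ell)}$, so the hitting sets are explicit.
\end{proof}

\section{The Frobenius Oracle}\label{sec:barrier}

Let $\K$ have characteristic $p>0$. The \emph{Frobenius oracle} is
\[
\Fr=\{A^p : A\text{ is a polynomial over }\K\}.
\]
No bound is placed on the degree or the complexity of $A$. The \emph{multilinear part} of a polynomial is the sum of its multilinear terms.

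\begin{lemma}\label{lem:remove}
If $f$ is multilinear, then $f$ is the multilinear part of a polynomial computed by an ordinary circuit of size at most $L^{\Fr}(f)$.
\end{lemma}

\begin{proof}
Let $I=(x_1^p,\dots,x_m^p)$. Every $u\in\K[x]$ satisfies $u^p\equiv u(0)^p\pmod I$. So each oracle gate in a circuit for $f$ is congruent modulo $I$ to its own constant term. Replace each oracle gate by a leaf holding that constant. By induction, every gate of the new circuit is congruent to the corresponding gate of the old one. No element of $I$ contains a multilinear monomial, so the output has multilinear part $f$.
\end{proof}

\begin{theorem}\label{thm:barrier}
The following hold relative to $\Fr$.
\begin{enumerate}
\item Every set-multilinear $f$ with $d$ blocks satisfies $L^{\Fr}(f)=\Omega(3^{-d}L(f))$.
\item For every $m$, there is a multilinear $g$ in $m$ variables, with coefficients in $\{0,1\}$, such that $L^{\Fr}(g)=\Omega(2^m/m)$ and $L^{\Fr}(g^p)\le2m$.
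\item Every hitting set for $\cC^{\Fr}(2n,n,D)$ has at least $\binom{n+\floor{D/p}}{n}$ points. Every hitting set for the polynomials in $n$ variables of individual degree at most $r$ and $\Fr$-circuit size at most $2n$ has at least $(\floor{r/p}+1)^n$ points.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, apply Lemma~\ref{lem:remove} and extract the set-multilinear part of the resulting circuit.

For the second part, $g^p$ is computed by one oracle gate on $m$ leaves, whatever $g$ is. To find a hard $g$, we count the polynomials with coefficients in $\{0,1\}$ that are multilinear parts of ordinary circuits of size $S\le2^m$.

Fix the graph of the circuit, the type of each gate, and the variables at the leaves. There are $2^{O(mS)}$ ways to do so. Number the gates $1,\dots,S$ in topological order. Let $c_v$ be the constant term of gate $v$, and let $v_j$ be its homogeneous component of degree $j\ge1$. A sum gate $v=u+w$ has $v_j=u_j+w_j$. A product gate $v=uw$ has
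\[
v_j=c_uw_j+c_wu_j+\sum_{0<i<j}u_iw_{j-i}.
\]
By induction, each coefficient of $v_j$ is given by a fixed polynomial in $c_1,\dots,c_S$, of degree at most $j$ times the number of $v$. So the $2^m$ multilinear coefficients of the output are fixed polynomials of degree at most $mS$ in these $S$ parameters.

A vector with entries in $\{0,1\}$ is determined by its zero pattern. By Theorem~\ref{thm:patterns}, at most $(2^mmS+1)^S=2^{O(mS)}$ such vectors occur for the fixed graph. In total we obtain $2^{O(mS)}$ polynomials. This is less than $2^{2^m}$ when $S$ is a small enough multiple of $2^m/m$. By Lemma~\ref{lem:remove}, any $g$ that is not obtained has $L^{\Fr}(g)>S$.

For the third part, let $|\cH|<\binom{n+\floor{D/p}}{n}$. By linear algebra, some non-zero $A$ of degree at most $\floor{D/p}$ vanishes on $\cH$. Then $A^p$ is a non-zero member of $\cC^{\Fr}(2n,n,D)$ that vanishes on $\cH$. For the second statement, choose $A$ of individual degree at most $\floor{r/p}$ instead.
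\end{proof}

The first part shows that the barrier is not an artifact of non-explicit polynomials. Any superpolynomial lower bound for a set-multilinear family of logarithmic degree continues to hold relative to $\Fr$.

\begin{corollary}\label{cor:tight}
There is $c>0$ such that, for $s\ge2n$, every black-box construction from hardness $S\le c2^m/m$ outputs at least $\binom{n+\floor{D/p}}{n}$ points on some input. For $n,D,m\le s<2^m$, the map $g\mapsto\cH_p(g)$ is a black-box construction from hardness $s^{\kappa}$ that exceeds this bound by a factor of at most $(Dm+1)^{\ell}$.
\end{corollary}

\begin{proof}
Apply Definition~\ref{def:blackbox} with $\cO=\Fr$ to the polynomial in the second part of Theorem~\ref{thm:barrier}, and then use the third part. The last sentence follows from Theorem~\ref{thm:generator} and \eqref{eq:size}.
\end{proof}

One might hope to evade the barrier by running a circuit over an extension ring. The root extraction of \cite{And20} is of this kind. Up to taking roots of the constants, it evaluates the circuit in $\K[x_1^{1/p},\dots,x_m^{1/p}]$, which is free of rank $p^m$ over $\K[x]$. The next lemma shows that such evaluations add no power to $\Fr$ beyond a factor polynomial in the rank.

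\begin{lemma}\label{lem:algebra}
Let $B$ be a commutative $\K[x]$-algebra that is free with basis $e_1,\dots,e_t$. Suppose we are given gates for its structure constants, for the coordinates of $1$, and for the coordinates of elements $u_1,\dots,u_n\in B$. Then, for every $F\in\K[y_1,\dots,y_n]$, the coordinates of $F(u_1,\dots,u_n)$ can be computed by an $\Fr$-circuit of additional size $L^{\Fr}(F)\cdot\poly(t,\log p)$.
\end{lemma}

\begin{proof}
We simulate a circuit for $F$ gate by gate. A sum or product in $B$ costs $O(t^3)$. Consider an oracle gate $A(v_1,\dots,v_w)^p$. Expanding with the multiplication table gives $A(v)=\sum_kA_ke_k$. Here each $A_k$ is a polynomial over $\K$ in the coordinates of the $v_i$, the coordinates of $1$, and the structure constants. Since $B$ is commutative of characteristic $p$,
\[
A(v)^p=\sum_kA_k^p\,e_k^p.
\]
Each $A_k^p$ is a single oracle gate with $O(wt+t^3)$ arguments. The coordinates of $e_k^p$ are computed by repeated squaring.
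\end{proof}

\section{$p$th Roots via Depth Reduction}\label{sec:roots}

To pass the barrier, we need a property of ordinary circuits that oracle gates lack. We use depth reduction. It writes a small circuit as a short sum of products of polynomials of much lower degree, which is impossible for the $p$th power of a general polynomial.

Suppose that $f$ is set-multilinear. Then $f^q$ has degree exactly $q$ in each block, so in any one product a block can occur in at most $q$ factors. This lets us find two large sets of blocks that never meet in a factor. We then take $q$th roots of field elements only, never of polynomials.

\subsection{Roots of Set-Multilinear Polynomials}

A set-multilinear polynomial with $d$ blocks of $N$ variables always has a circuit of size $O(N^d)$. If one of its Frobenius powers is easy, we can save a constant fraction of the exponent.

\begin{theorem}\label{thm:root}
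Let $\K$ have characteristic $p>0$, and let $q$ be a power of $p$. Let $f$ be set-multilinear with $d>2q$ blocks of $N\ge2$ variables each. Then
\[
L(f)\ \le\ N^{(1-4^{-q}/2)\,d}\cdot(2q)^{O(qd)}\cdot\bigl(qd\cdot L(f^q)\bigr)^{O(q^2)},
\]
where the implied constants are absolute.
\end{theorem}

\begin{proof}
Let $x_{b,1},\dots,x_{b,N}$ be the variables of block $b$. For $J\subseteq[d]$ and $e\in[N]^J$, put $x^e=\prod_{b\in J}x_{b,e_b}$. Write $f=\sum_{e\in[N]^d}c_ex^e$.

\medskip\noindent\textbf{Depth reduction.}
Apply Theorem~\ref{thm:depth} to $f^q$ with $\Delta=qd$ and $\alpha=2q^2$. This writes $f^q$ as a sum of $(qd\cdot L(f^q))^{O(q^2)}$ products. Each product has at most $k=O(q^2)$ factors, and each factor has degree at most $d/(2q)$.

Split every factor into components that are homogeneous in each block, and expand the products. Keep only the terms that have degree exactly $q$ in every block. Their sum is still $f^q$. There are at most $k^q$ ways to distribute the degree of one block among $k$ factors. Hence
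\[
f^q=\sum_{t=1}^{R}\Pi_t,\qquad R\le k^{qd}\,(qd\cdot L(f^q))^{O(q^2)}.
\]
In each product $\Pi_t$, every factor involves at most $d/(2q)$ blocks, and every block occurs in at least one and at most $q$ factors.

\medskip\noindent\textbf{Separating blocks.}
Fix $t$. A block shares a factor with at most $q\cdot d/(2q)=d/2$ blocks, itself included. So at least $d^2/2$ ordered pairs of blocks share no factor.

Colour the factors of $\Pi_t$ red or blue, independently and uniformly at random. Let $A$ be the set of blocks that occur only in red factors, and let $B$ be the set of those that occur only in blue factors. These sets are disjoint. A pair of blocks that share no factor lies in $A\times B$ with probability at least $4^{-q}$. Some colouring therefore has
\[
|A|\,|B|\ge4^{-q}d^2/2.
\]
Since $|A|,|B|\le d$, both sets have at least $a=\ceil{4^{-q}d/2}$ elements. Choose subsets $A_t\subseteq A$ and $B_t\subseteq B$ of size $a$, and let $C_t$ consist of the remaining $d-2a$ blocks.

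Let $U_t$ be the product of the red factors and $V_t$ the product of the blue ones. Then $\Pi_t=U_tV_t$. Moreover, $U_t$ involves no block of $B_t$, and $V_t$ involves no block of $A_t$.

\medskip\noindent\textbf{Taking roots.}
For $e\in[N]^d$, let $\mathbf 1_e$ be the point at which each $x_{b,e_b}$ is $1$ and all other variables are $0$. Then $f(\mathbf 1_e)=c_e$, so
\[
c_e^q=\sum_tU_t(\mathbf 1_e)V_t(\mathbf 1_e).
\]
The map $\lambda\mapsto\lambda^{1/q}$ is an automorphism of $\K$. Applying it gives
\[
c_e=\sum_tu_t(e_{A_t},e_{C_t})\,v_t(e_{B_t},e_{C_t}),
\]
where $u_t=U_t(\mathbf 1_e)^{1/q}$ and $v_t=V_t(\mathbf 1_e)^{1/q}$ depend only on the coordinates of $e$ that are displayed. Consequently
\[
f=\sum_{t=1}^{R}\ \sum_{\gamma\in[N]^{C_t}}x^{\gamma}
\Bigl(\sum_{\rho\in[N]^{A_t}}u_t(\rho,\gamma)\,x^{\rho}\Bigr)
\Bigl(\sum_{\sigma\in[N]^{B_t}}v_t(\sigma,\gamma)\,x^{\sigma}\Bigr).
\]
For each $t$, all the monomials $x^{\gamma}$, $x^{\rho}$ and $x^{\sigma}$ can be computed with $O(N^{d-2a}+N^a)$ gates. Each of the $N^{d-2a}$ summands then costs $O(N^a)$ more. Thus $L(f)=O(R\,N^{d-a})$, which is the claimed bound.
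\end{proof}

\subsection{Derandomization from Near-Maximal Hardness}

\begin{theorem}\label{thm:cross}
Let $\K$ have characteristic $p>0$. Fix a power $Q\ge p$ of $p$, and put $\delta=4^{-Q}/8$. Suppose there is an explicit multilinear family $\{g_m\}$ with $L(g_m)\ge2^{(1-\delta)m}$ for all large $m$. Then, for all large $s$ and all $n,D\le s$, the class $\cC(s,n,D)$ has an explicit hitting set of size
\[
\binom{n+\floor{D/Q}}{n}\cdot s^{O(\log s)}.
\]
Its members of individual degree at most $r$ have an explicit hitting set of size $(\floor{r/Q}+1)^n\cdot s^{O(\log s)}$. For $r<Q$, this is $s^{O(\log s)}$.
\end{theorem}

\begin{proof}
Put $\eta=4^{-Q}/2$, so that $\delta=\eta/4$. By Theorem~\ref{thm:root}, there is a constant $C=C(Q)$ such that
\begin{equation}\label{eq:root}
L(f)\le N^{(1-\eta)d}\,C^d\,(d\cdot L(f^q))^{C}
\end{equation}
for every power $q<Q$ of $p$ and every set-multilinear $f$ with $d>2Q$ blocks of $N\ge2$ variables. Fix an integer $b\ge1$ with $C\le2^{\eta b/4}$, and let $N=2^b$.

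Let $m=bd$, and divide the variables of $g_m$ into $d$ groups of $b$. For each group, introduce a block of $N$ new variables, one for each multilinear monomial in that group, including $1$. Let $f_d$ be the set-multilinear polynomial in the new variables that has the same coefficients as $g_m$. Replacing each new variable by its monomial recovers $g_m$. So $L(g_m)\le L(f_d)+O(dN)$.

Combining this with \eqref{eq:root} gives, for every power $q<Q$ of $p$,
\[
2^{(1-\eta/4)m}\ \le\ O(dN)+2^{(1-3\eta/4)m}\,(d\cdot L(f_d^q))^{C}.
\]
Hence $(d\cdot L(f_d^q))^C\ge2^{\eta m/2-1}$ for large $d$. That is, $L(f_d^q)\ge2^{\Omega(d)}$.

Now take $d=\Theta(\log s)$, with the constant large enough that $L(f_d^q)>s^{\kappa}$ for all these $q$ and that $2^{dN}>s$. The polynomial $f_d$ is multilinear in $dN=O(\log s)$ variables, and its coefficients can be listed in time $\poly(s)$. The design of Lemma~\ref{lem:design} has $\ell=O(\log s)$. The second part of Theorem~\ref{thm:generator}, applied to $f_d$, and the bounds \eqref{eq:size} complete the proof.
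\end{proof}

\begin{remark}
Take $Q>p$ and $r=p$. Relative to $\Fr$, polynomials of the required hardness exist, and yet hitting sets for individual degree $p$ need $2^n$ points, by Theorem~\ref{thm:barrier}. So Theorem~\ref{thm:cross} has no black-box proof.

If instead $L(g_m)\ge2^{(1-o(1))m}$, the theorem applies for every fixed $Q$. Circuits of polynomial size and total degree $O(n)$ then have explicit hitting sets of size $2^{\varepsilon n}$ for every $\varepsilon>0$.
\end{remark}

\section{Relating Constant-Variate and Multivariate Lower Bounds}\label{sec:constant}

In this section the characteristic is arbitrary. The Frobenius oracle is useless to a multilinear polynomial because it is constant modulo $(x_1^p,\dots,x_m^p)$. An oracle with few effective arguments is of little use to a low-degree polynomial for a similar reason: only a short part of its Taylor expansion can matter.

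\begin{theorem}\label{thm:arity}
For every $0<\gamma\le1$ there is an oracle $\cO$ with the following properties.
\begin{enumerate}
\item Every polynomial $f$ of degree at most $m$ satisfies $L(f)=O(m^2\,2^{\gamma m}L^{\cO}(f))$.
\item Every polynomial in $k$ variables, of any degree, has an $\cO$-circuit of size $2^{O(k)}$.
\item Every hitting set for $\cC^{\cO}(s,s,s)$ has size $s^{\Omega(\log s)}$.
\end{enumerate}
The constants in the last two parts depend on $\gamma$.
\end{theorem}

\begin{proof}
Put $\lambda=2^{\gamma}-1$ and $\theta=1/\log(1+1/\lambda)$, so that $0<\theta\le1$. Let $\cO$ consist of all polynomials $A(u_1,\dots,u_w)$, for all $w\ge1$, that depend only on their first $\floor{\theta\log w}$ arguments.

For the first part, consider an oracle gate with $w$ arguments, and let $t=\floor{\theta\log w}$. Expand its polynomial around the constant terms of its first $t$ arguments:
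\[
A(u)=\sum_{e\in\N^t}A_e\prod_{i\le t}(u_i-u_i(0))^{e_i},\qquad A_e\in\K.
\]
The terms with $e_1+\dots+e_t>m$ contain no monomial of degree at most $m$, so we discard them. The rest can be computed with $O\bigl(\binom{m+t}{t}\bigr)$ ordinary gates. Since $\binom{m+t}{t}\lambda^t\le(1+\lambda)^{m+t}$, we have
\[
\binom{m+t}{t}\le(1+\lambda)^m(1+1/\lambda)^t\le2^{\gamma m}w.
\]
Make this replacement at every oracle gate. We obtain an ordinary circuit of size $O(2^{\gamma m}L^{\cO}(f))$ whose output agrees with $f$ in all degrees up to $m$. Extracting those homogeneous components gives $f$.

For the second part, use one oracle gate with $w=2^{\ceil{k/\theta}}$ arguments.

For the third part, let $w=\floor{s/2}$ and $t=\floor{\theta\log w}$. If $|\cH|<\binom{s+t}{t}$, then some non-zero polynomial of degree at most $s$ in $x_1,\dots,x_t$ vanishes on $\cH$. One oracle gate computes it, in total size $w+t\le s$. So a hitting set has at least $\binom{s+t}{t}\ge(s/t)^t=s^{\Omega(\log s)}$ points.
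\end{proof}

Given a family of multilinear polynomials of hardness $2^{\varepsilon m}$, choose $\gamma<\varepsilon$. The family stays exponentially hard relative to $\cO$, while every constant-variate polynomial becomes easy. So (P4) has no black-box solution. Together with Remark~\ref{rem:charzero}, the theorem also shows that the best hitting sets obtainable in this way from exponential multilinear hardness in characteristic zero have size $s^{\Theta(\log s)}$. In particular, the polynomial-size hitting sets of \cite{GKSS19} cannot be derived from multilinear hardness by a black-box argument.

\begin{remark}\label{rem:kronecker}
The obvious way to lift hardness is the Kronecker substitution $y_i\mapsto X^{2^i}$. In \cite{And20}, the conjecture that it preserves hardness is shown to have unlikely consequences for constant-free circuits in characteristic zero. Theorem~\ref{thm:separation} refutes the conjecture in every characteristic other than $2$, with or without constants, by a standard generating-function argument. Put $\beta=\ceil{\log(k+1)}$ and
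\[
h(X)=\prod_{i=0}^{k-1}\ \sum_{j=0}^{k-1}X^{2^{ik+j}+2^{k^2+j\beta}}.
\]
Repeated squaring gives a constant-free circuit of size $O(k^2)$ for $h$. Its monomials correspond to the maps $\varphi$ from $\{0,\dots,k-1\}$ to itself. The low $k^2$ bits of the exponent record the graph of $\varphi$, and the $j$th following group of $\beta$ bits records $|\varphi^{-1}(j)|$.

Let $f$ be the multilinear polynomial that is sent to $h$ by the substitution. In each of the $k$ groups, set the variable of the lowest bit to $1$ and the others to $0$. Exactly the injective maps survive, so $f$ becomes $\perm_k$. Thus $f$ requires superpolynomial size although $h$ is easy.
\end{remark}

\section{Conclusion and Open Problems}\label{sec:conclusion}

In characteristic $p$, a hard multilinear polynomial divides the effective degree of identity testing by $p$, and a black-box reduction can extract no more from it. Depth reduction replaces $p$ by any constant, at the price of a much stronger hardness assumption. The following questions remain.

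\begin{enumerate}
\item Over $\F_3$, does $\perm_k^q$ require superpolynomial size for every power $q$ of $3$ with $q\le\poly(k)$? By Theorem~\ref{thm:generator}, this would give subexponential hitting sets for all circuits of polynomial size and degree in characteristic $3$. Theorem~\ref{thm:barrier} suggests that one must revisit the proof of the permanent lower bound, or use the structure of circuits in some other way.

\item Can the hardness $2^{(1-\delta)m}$ in Theorem~\ref{thm:cross} be weakened to $2^{\Omega(m)}$? Our proof of Theorem~\ref{thm:root} uses only the degree of $f^q$ in each block and its values at the points $\mathbf 1_e$. It makes no use of the vanishing of the other coefficients.

\item The saving in Theorem~\ref{thm:root} decays exponentially with $q$. Is any comparable saving possible when $q$ exceeds the number of variables?

\item Does white-box PIT reduce to the case of bounded individual degree? A polynomial-time reduction to individual degree $r$ would, by Corollary~\ref{cor:unconditional}, give subexponential-time PIT in every odd characteristic $p>r$.
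\end{enumerate}

\end{document}
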